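\documentclass[letterpaper]{scrartcl}

\usepackage{mathtools,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Early}{\mathcal{E}}
\newcommand{\Late}{\mathcal{L}}

\title{A Short Proof of the Convergence Rate for Extended-Source Internal DLA in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
In extended-source internal DLA, random walkers are released from a region of the lattice, and each settles at the first vacant site it meets. Darrow proved that, for smooth planar flows and lattice size $\delta$, the cluster stays within $O(\delta^{3/5})$ of its scaling limit outside an event of probability $e^{-1/\delta^{2/5}}$. We give a short proof of this theorem that uses one Green's function, one product martingale built from it, and no iteration between inner and outer errors. The same proof gives the rate $O(\delta\log(1/\delta))$ that Darrow conjectured.
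\end{abstract}

\tableofcontents

\section{Introduction}
Internal diffusion limited aggregation (IDLA) builds a random subset of $\Z^d$ one site at a time: a particle walks at random until it steps off the current cluster, and the site where it does so is added. The model goes back to Meakin and Deutch \cite{MD} and to Diaconis and Fulton \cite{DF}.

When every particle starts at the origin, the cluster is very nearly a ball. Lawler, Bramson, and Griffeath \cite{LBG} identified this limit shape, and Lawler \cite{Law} gave a polynomial bound on the error. In the plane, Asselah and Gaudilli\`ere \cite{AG1} reduced the inner error to the logarithm of the radius and the outer error to its square. Independently, Jerison, Levine, and Sheffield \cite{JLS1} showed that both errors are at most logarithmic.

For sources spread over a region, Levine and Peres \cite{LP} proved that the limit shape solves an obstacle problem. Darrow \cite[Theorem 3.1]{Dar} made this quantitative in the plane: for a smooth flow coming from a concentrated mass distribution, the error on the lattice $\frac1m\Z^2$ is $O(m^{-3/5})$ at all times, except with probability $e^{-m^{2/5}}$. His proof, the only one we know of, follows the scheme of \cite{JLS1}. It constructs two families of discrete harmonic functions, proves a convergence rate for discrete Poisson kernels, and embeds the associated martingales in Brownian motion. Their quadratic variations are controlled only once the outer error is, so the inner and outer bounds have to be improved alternately, starting from the theorem of Levine and Peres.

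In this paper, we prove Darrow's theorem without these steps, and the logarithmic rate conjectured in \cite[Section 7]{Dar} comes out of the same argument. Two observations are responsible. First, we \emph{multiply} the values of a harmonic function $1+\theta G$ over the particles instead of adding them. The price of taking logarithms is a sum of squares of $G$ over the settling sites. These sites are distinct, so that sum has a deterministic bound, whatever the shape of the cluster. Second, we take $G$ to be a discrete Green's function and write it as an average of potential kernels. Each of these can be integrated directly against the limit shape, so discrete and continuous harmonic measure never need to be compared.

Several ingredients are borrowed. Green's functions were used to detect vacant sites in \cite{LBG}, and to build martingales in \cite{JLS2}. The inequality $e^{x-x^2}\le1+x\le e^x$ is a standard tool for self-normalized martingale bounds (see \cite{FGL}). Asselah and Gaudilli\`ere \cite[Lemma 2.3]{AG1} applied it to sums of Bernoulli variables and met the same kind of sum of squares; their inner bound in \cite{AG1,AG2} is the closest precedent for our Lemmas \ref{concentration} and \ref{late}. The passage from the inner bound to the outer bound by way of ``thin tentacles'' is due to \cite{JLS1}.

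Sections 2 and 3 describe the model, state the theorem, and prove two preliminary lemmas. Section 4 proves a concentration inequality, Section 5 applies it to late points and then to early points, and Section 6 concludes. Beyond textbook facts, we quote only the description \eqref{odometer} of the limit shape and the expansion \eqref{kernel} of the potential kernel.

\section{Background on extended-source IDLA}
We work in the setting of \cite[Section 2]{Dar}.

\begin{definition}
Let $D_0\subset\R^2$ be a smoothly bounded domain, compact and connected. For $j=1,\dots,N$, let $(Q_j^t)_{0\le t\le T_j}$ be an increasing family of compact domains in the interior of $D_0$, where $Q_j^t$ has area $t$ and the boundaries are rectifiable with uniformly bounded length. Put $T=\sum_jT_j$, and let $s_j:[0,T]\to[0,T_j]$ be increasing functions with $\sum_js_j(s)=s$. Writing $Q_j(s)=Q_j^{s_j(s)}$, we call
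\[\sigma_s=\one_{D_0}+\sum_{j=1}^N\one_{Q_j(s)},\qquad s\in[0,T],\]
a \emph{concentrated mass distribution}.
\end{definition}
We read the boundary condition as saying that each $\partial Q_j^t$ consists of boundedly many curves of bounded length. All we use is that $O(m)$ points of $\frac1m\Z^2$ lie within $2/m$ of it.

The limit shape is the smash sum $D_s=D_0\oplus Q_1(s)\oplus\cdots\oplus Q_N(s)$, which we take to be closed. It increases with $s$. It is defined through an obstacle problem, whose solution is a continuous function $u_s$, the \emph{odometer}, with
\begin{equation}\label{odometer}
u_s\ge0,\qquad u_s=0\ \text{ outside }D_s,\qquad \Delta u_s=4(\one_{D_s}-\sigma_s)\ \text{ as distributions on }\R^2;
\end{equation}
see \cite[Section 2]{LP} and \cite{Sak}. Since $u_s$ has compact support, it is the potential of its Laplacian:
\begin{equation}\label{potential}
u_s(y)=\frac2\pi\int\log|x-y|\,(\one_{D_s}-\sigma_s)(x)\,dx.
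\end{equation}

\begin{definition}
The flow is \emph{smooth} if the sets $D_s$, $s\in[0,T]$, are the images of $D_0$ under a smooth isotopy.
\end{definition}

To discretize the sources, take a partition of $[0,T]$ of mesh $O(m^{-2})$. List points $z_1,\dots,z_{n_m}$ of $\frac1m\Z^2$ so that, for each time $s$ of the partition, the lattice points counted with multiplicity $\sigma_s-\sigma_0$ form an initial segment of the list (the whole list when $s=T$). This segment has $m^2s+O(m)$ terms, by the boundary condition. Using monotonicity between partition times, we obtain the following for every $s\in[0,T]$:
\begin{equation}\label{sources}
\text{the multisets }\ \{z_i\;|\;i\le m^2s\}\ \text{ and }\ \bigsqcup\nolimits_j\big(Q_j(s)\cap\tfrac1m\Z^2\big)\ \text{ differ in }O(m)\text{ points.}
\end{equation}

\begin{definition}[Internal DLA]
Set $A_m(0)=D_0\cap\frac1m\Z^2$. For $i=1,\dots,n_m$, run an independent simple random walk from $z_i$, let $X_i$ be its first position outside $A_m(i-1)$, and set $A_m(i)=A_m(i-1)\cup\{X_i\}$. For real $t\ge0$, we write $A_m(t)$ for $A_m(\min(\lfloor t\rfloor,n_m))$.
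\end{definition}

\section{Main result}
For $E\subset\R^2$, put $(E)^\varepsilon=\{z\;|\;d(z,E)<\varepsilon\}$ and $(E)_\varepsilon=\{z\;|\;d(z,E^c)>\varepsilon\}$. Let $d_H$ denote Hausdorff distance, and let $\partial A_m(t)$ be the set of occupied sites with a vacant neighbor.

\begin{theorem}\label{main}
Let $D_s$ be the flow of a concentrated mass distribution, and assume that it is smooth. There are constants $C,c>0$ such that, for all large $m$ and all $0<r\le\sqrt m$,
\[\PP\Big\{(D_s)_{r/m}\cap\tfrac1m\Z^2\subset A_m(m^2s)\subset(D_s)^{r/m}\ \text{for all }s\in[0,T]\Big\}^c\le m^Ce^{-cr}\]
and
\[\PP\big[d_H(\partial A_m(m^2s),\partial D_s)>r/m\ \text{for some }s\in[0,T]\big]\le m^Ce^{-cr}.\]
\end{theorem}
With $r=2c^{-1}m^{2/5}$, the error is $2c^{-1}m^{-3/5}$ and both probabilities are at most $e^{-m^{2/5}}$ for large $m$. This is \cite[Theorem 3.1]{Dar}. With $r=c^{-1}(C+p)\log m$, the error is $O(m^{-1}\log m)$ and both probabilities are at most $m^{-p}$, for any fixed $p>0$.

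\subsection{Overview of notation}
\textbf{From now on, we dilate the plane by $m$.} The lattice becomes $\Z^2$, whose points we call \emph{sites}, and sums over a set run over its sites. We keep the names $D_s$, $Q_j(s)$, $\sigma_s$, $z_i$, $X_i$ for the dilated objects, and we write $A(t)$ for the cluster. The odometer becomes $m^2u_s(\cdot/m)$, so \eqref{odometer} and \eqref{potential} still hold. Disks $B(z,r)$ are open, and $m$ is large. The positive constants $C,c$ and those implied by $O(\cdot)$ depend only on the data fixed in Section 2, and they may change from line to line.

Let $\rho_s(z)$ be the signed distance from $z$ to $\partial D_s$, positive inside $D_s$. It is $1$-Lipschitz in $z$ and nondecreasing in $s$. As in \cite{JLS1,Dar}, we distinguish two kinds of error:
\begin{itemize}
\item A site $\zeta$ is \emph{$\ell$-late} if $\rho_s(\zeta)>\ell$ and $\zeta\notin A(m^2s)$ for some $s$. The event that such a site exists is $\Late_\ell$.
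\item A site $\zeta$ is \emph{$r$-early} if $\rho_s(\zeta)\le-r$ and $\zeta\in A(m^2s)$ for some $s$. The event that such a site exists is $\Early_r$.
\end{itemize}

\subsection{Required lemmas}
Smoothness of the flow has the following consequences, uniformly in $s,t\in[0,T]$.
\begin{enumerate}[label=(F\arabic*)]
\item $|\rho_s(z)-\rho_t(z)|\le Cm|s-t|$ for all $z$.
\item If $|\rho_s(\zeta)|\le cm$, then $\nu=-\nabla\rho_s(\zeta)$ is a unit vector, and for all $z\in\R^2$,
\[\rho_s(z)-\rho_s(\zeta)=-(z-\zeta)\cdot\nu+O(|z-\zeta|^2/m).\]
\item For $w,R\ge1$, any disk of radius $R$ contains at most $CwR$ sites with $|\rho_s|\le w$.
\end{enumerate}
Indeed, (F1) holds because the isotopy has speed $O(m)$. Statement (F2) is Taylor's theorem in a tubular neighborhood of $\partial D_s$ when $|z-\zeta|\le cm$, and it follows from the Lipschitz bound otherwise. Finally, (F3) holds because $\partial D_s$ is a union of boundedly many rotated graphs of $1$-Lipschitz functions.

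Our first lemma says that the odometer grows quadratically away from the boundary.
\begin{lemma}\label{growth}
If $\zeta\notin D_0$ and $\rho_s(\zeta)=\ell>0$, then $u_s(\zeta)\ge c\ell^2$.
\end{lemma}
\begin{proof}
The claim is invariant under dilation, so take $m=1$. Let $K=\bigcup_jQ_j^{T_j}$, and let $\Gamma_t$ be the Dirichlet Green's function of $-\Delta$ in $D_t$. We use Hopf's lemma in the uniform form
\begin{equation}\label{hopf}
\Gamma_t(z,y)\ge c\rho_t(z)\qquad(t\in[0,T],\ z\in D_t,\ y\in K).
\end{equation}
To check it, fix $\eta>0$ such that $\rho_0\ge\eta$ on $K$ and every $D_t$ has inner tangent disks of radius $2\eta$. Comparison with the Green's function of $B(y,\eta)$ gives $\Gamma_t(\cdot,y)\ge c$ on $B(y,\eta/2)$. Harnack's inequality extends this bound to $\{\rho_t\ge\eta\}$, since the isotopy provides Harnack chains of bounded length. If $0<\rho_t(z)<\eta$, let $B(o,2\eta)$ be the inner disk tangent at the boundary point nearest to $z$. The minimum principle in the annulus $\eta<|x-o|<2\eta$ gives $\Gamma_t(z,y)\ge c\log(2\eta/|z-o|)\ge c\rho_t(z)$.

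Now choose $t<s$ with $\rho_t(\zeta)=\ell/2$. By (F1), this is possible and $s-t\ge c\ell$. By \eqref{odometer}, the function $u_s-u_t$ is nonnegative on $\partial D_t$, and $-\Delta(u_s-u_t)=4(\sigma_s-\sigma_t)$ inside $D_t$. The density $\sigma_s-\sigma_t$ is nonnegative, is supported in $K$, and has mass $s-t$. Hence, by \eqref{hopf},
\[u_s(\zeta)\ge u_s(\zeta)-u_t(\zeta)\ge4\int\Gamma_t(\zeta,y)(\sigma_s-\sigma_t)(y)\,dy\ge c\ell(s-t)\ge c\ell^2.\qedhere\]
\end{proof}

The second lemma is a form of the thin tentacles estimate of \cite{JLS1}. We prove it with shells whose widths are adapted to the number of particles, a device found in \cite{AG2,DLYY}.
\begin{lemma}[Thin tentacles]\label{tentacles}
Let $b=10^{-5}$. For any $n$ and any site $\zeta$ with $d(\zeta,D_0)\ge r>0$,
\[\PP\big[\zeta\in A(n),\ \#(A(n)\cap B(\zeta,r))\le br^2\big]\le2^{1-r/2}.\]
\end{lemma}
\begin{proof}
Write $V_i(R)=\#(A(i)\cap B(\zeta,R))$. We first show that, if $k\ge1$ is an integer, $R>0$, and $R'=R+30\sqrt k\le r$, then
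\begin{equation}\label{shell}
\PP\big[V_n(R)\ge k/2,\ V_n(R')\le k\big]\le2^{-k/2}.
\end{equation}
Consider $W_i=8^{V_i(R)}2^{-V_i(R')}$, which starts at $1$. It is multiplied by $4$ when a particle settles in $B(\zeta,R)$, is halved when one settles in the shell $B(\zeta,R')\setminus B(\zeta,R)$, and is otherwise unchanged.

Suppose that $V_i(R')\le k$. The next particle can increase $W$ only by entering $B(\zeta,R+15\sqrt k)$. If it does enter, follow its walk for $14k$ more steps. By Doob's inequality, the walk moves a distance $14\sqrt k$ during this time with probability at most $1/14$; otherwise it stays in the shell. A planar walk of $t$ steps ends at any given site with probability at most $1/t$, so our walk ends in $A(i)\cap B(\zeta,R')$ with probability at most $1/14$. The particle therefore settles in the shell with conditional probability at least $6/7$. As $\frac67\cdot\frac12+\frac17\cdot4=1$, the process $W_i\one_{\{V_i(R')\le k\}}$ is a supermartingale. On the event in \eqref{shell}, its value at time $n$ is at least $2^{k/2}$, so Markov's inequality proves \eqref{shell}.

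Now put $k_j=2^j\lceil r/2\rceil$, $R_0=r/2$, and $R_j=R_{j-1}+30\sqrt{k_j}$. Let $J$ be the least index with $k_J>br^2$. On the event of the lemma, $A(n)$ contains a path from $D_0$ to $\zeta$, so $k_0\le V_n(R_0)\le br^2$. Thus $J\ge1$ and $k_J\le2br^2$, and summing a geometric series gives $R_J\le r/2+150\sqrt b\,r\le r$. In particular, $V_n(R_J)<k_J$. Some $1\le j\le J$ must then satisfy $V_n(R_{j-1})\ge k_j/2$ and $V_n(R_j)<k_j$. By \eqref{shell}, this has probability at most $\sum_{j\ge1}2^{-k_j/2}\le2^{1-r/2}$.
\end{proof}

\subsection{The recurrent potential kernel}
Let $\Delta_hf(z)$ be the average of $f$ over the four neighbors of $z$, minus $f(z)$. The potential kernel $g:\Z^2\to\R$ satisfies $\Delta_hg=\one_{\{0\}}$ and, for a constant $\lambda$,
\begin{equation}\label{kernel}
g(z)=\frac2\pi\log|z|+\lambda+O(|z|^{-2})\qquad(z\ne0);
\end{equation}
see \cite[Theorem 4.4.4]{LL}. We extend $g$ to $\R^2$ by bilinear interpolation:
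\[g(x)=\sum_{z\in\Z^2}g(z)\Lambda(x-z),\qquad\Lambda(x)=(1-|x_1|)_+(1-|x_2|)_+.\]
Interpolation reproduces affine functions, and the Hessian of $\log|x|$ is $O(|x|^{-2})$, so \eqref{kernel} holds on all of $\R^2\setminus\{0\}$. Its error term is integrable near $0$, and therefore has $L^1$ norm $O(\log m)$ on $B(0,Cm)$. Since $\one_{D_s}-\sigma_s$ is bounded and has integral zero, \eqref{potential} gives
\begin{equation}\label{discpotential}
\int g(x-y)(\one_{D_s}-\sigma_s)(x)\,dx=u_s(y)+O(\log m)\qquad\text{whenever }d(y,D_s)\le m.
\end{equation}
Note also that, for any $y\in\R^2$, the function $z\mapsto g(z-y)$ on $\Z^2$ has discrete Laplacian $\Lambda(z-y)$, which vanishes if $|z-y|\ge2$.

\section{One estimate detects both early and late points}
Throughout this section, we fix a time $s\in[0,T]$, a site $\zeta\notin D_0$, and a length $a$ such that
\[|\rho_s(\zeta)|\le a,\qquad a_0\le a\le3\sqrt m,\]
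where $a_0$ is a large constant. We put $n=\min(\lfloor m^2s\rfloor,n_m)$, so that $A(m^2s)=A(n)$.

\subsection{The Green's function $G_\zeta(z)$}
Enlarge $D_s$ until $\zeta$ lies at depth $a$:
\[\Omega=\{z\in\Z^2\;|\;\rho_s(z)\ge\rho_s(\zeta)-a\}.\]
This set has diameter $O(m)$ and contains all sites of $D_s$ and of $B(\zeta,a)$. Let $Z$ be the first position outside $\Omega$ of a simple random walk from $\zeta$, and define
\[G_\zeta(x)=\EE g(x-Z)-g(x-\zeta),\qquad x\in\R^2.\]
At a site $z$, this is the expected number of visits to $z$ before the walk leaves $\Omega$, by optional stopping. Thus, on the lattice, $G_\zeta$ is nonnegative, vanishes outside $\Omega$, and satisfies $\Delta_hG_\zeta=-\one_{\{\zeta\}}$ in $\Omega$. Off the lattice, it is the bilinear interpolation of these values.

\begin{lemma}\label{green}
The following hold for $z\in\Omega$.
\begin{enumerate}[label=\emph{(\alph*)}]
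\item $G_\zeta(z)\le Ca/(1+|z-\zeta|)$.
\item If $\rho_s(z)\le a$ and $z\ne\zeta$, then $G_\zeta(z)\le Ca^2/|z-\zeta|^2+Ca/m$.
\item If $|z-\zeta|<a/3$, then $G_\zeta(z)\ge1/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a, b) We use the method of images. With $\nu$ as in (F2), set
\[\zeta^*=\zeta+4a\nu,\qquad F(z)=g(z-\zeta^*)-g(z-\zeta),\qquad\psi(z)=2a+\rho_s(z)-\rho_s(\zeta).\]
Let $z\ne\zeta$ be a site in $\Omega$ or adjacent to it. Then $\psi(z)\ge a-1$, and (F2) gives
\[\frac{|z-\zeta^*|^2}{|z-\zeta|^2}=1+\frac{16a^2-8a(z-\zeta)\cdot\nu}{|z-\zeta|^2}=1+\frac{8a\psi(z)}{|z-\zeta|^2}+O\Big(\frac am\Big).\]
In particular $|z-\zeta|\le2|z-\zeta^*|$, and so $|z-\zeta^*|\ge a\ge2$ by the triangle inequality. It follows that $F-G_\zeta$ is discrete harmonic throughout $\Omega$, and, by \eqref{kernel}, that
\begin{equation}\label{image}
F(z)=\frac1\pi\log\Big(1+\frac{8a\psi(z)}{|z-\zeta|^2}\Big)+O\Big(\frac1{|z-\zeta|^2}+\frac am\Big).
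\end{equation}
If $z\notin\Omega$, then $|z-\zeta|\ge a$ and $8a\psi(z)\ge a^2$, so the logarithm is at least $a^2/(2|z-\zeta|^2)$. For large $a_0$ it absorbs the first error term, leaving $F(z)\ge-Ca/m$. The maximum principle now yields
\[G_\zeta\le F+Ca/m\qquad\text{in }\Omega.\]
Since $\psi(z)\le2a+|z-\zeta|$, the logarithm in \eqref{image} is at most $2\log(1+4a/|z-\zeta|)\le8a/|z-\zeta|$. Together with $|z-\zeta|\le Cm$ and $F(\zeta)=O(\log a)$, this proves (a). If $\rho_s(z)\le a$, then $\psi(z)\le4a$ and the logarithm is at most $32a^2/|z-\zeta|^2$, which proves (b).

(c) Here $|z-Z|\ge2a/3$. By \eqref{kernel}, we have $g(z-Z)-g(z-\zeta)\ge\frac2\pi\log2-o(1)$ as $a\to\infty$, and $\frac2\pi\log2>\frac13$.
\end{proof}

Next, we prove an approximate mean value property.
\begin{lemma}\label{meanvalue}
We have
\[\sum_{i=1}^nG_\zeta(z_i)=\sum_{z\in D_s\setminus D_0}G_\zeta(z)+u_s(\zeta)+O(a\log m).\]
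\end{lemma}
\begin{proof}
Apply \eqref{discpotential} at $y=\zeta$ and at $y=Z$. Since $Z\notin D_s$, we have $u_s(Z)=0$, and therefore
\begin{equation}\label{integrals}
\sum_j\int_{Q_j(s)}G_\zeta+\int_{D_0}G_\zeta-\int_{D_s}G_\zeta=u_s(\zeta)+O(\log m).
\end{equation}
For each set $E$ appearing here, $\int_EG_\zeta=\sum_zG_\zeta(z)\int_E\Lambda(x-z)\,dx$. The last integral lies in $[0,1]$, and it equals $\one_E(z)$ unless $d(z,\partial E)<2$. By Lemma \ref{green}(a),
\[\Big|\int_EG_\zeta-\sum_{z\in E}G_\zeta(z)\Big|\le\sum_{d(z,\partial E)<2}\frac{Ca}{1+|z-\zeta|}.\]
For $E=D_0$ or $E=D_s$, each dyadic annulus about $\zeta$ contributes $O(a)$ by (F3), so the total is $O(a\log m)$. The sets $Q_j^{T_j}$ are at distance at least $cm$ from $\zeta$, because $\zeta\notin D_0$. So for $E=Q_j(s)$ there are $O(m)$ terms of size $O(a/m)$, and the total is $O(a)$. For the same reason, \eqref{sources} shows that $\sum_j\sum_{z\in Q_j(s)}G_\zeta(z)=\sum_{i\le n}G_\zeta(z_i)+O(a)$. Substituting these estimates into \eqref{integrals} proves the lemma.
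\end{proof}

\subsection{The martingale $M_\zeta(k)$}
Let $Y_i$ be the first position of the $i$th walk outside $(A(i-1)\cap\Omega)\setminus\{\zeta\}$. This does not alter the process; we only observe each particle at or before the moment it settles. Let $\mathcal U$ be the event that no particle $i<n$ settles at $\zeta$. Then
\begin{equation}\label{distinct}
\text{on }\mathcal U,\text{ every }i\le n\text{ has either }Y_i=X_i\text{ or }G_\zeta(Y_i)=0,
\end{equation}
because $Y_i$ lies outside $A(i-1)$ or outside $\Omega$. We measure the departure of the cluster from its limit by
\[S_\zeta=\sum_{i=1}^nG_\zeta(Y_i)-\sum_{z\in D_s\setminus D_0}G_\zeta(z)-u_s(\zeta).\]

\begin{lemma}\label{concentration}
For all $t\ge0$, we have $\PP(\mathcal U\cap\{|S_\zeta|\ge t\})\le m^Ce^{-ct/a}$.
\end{lemma}
\begin{proof}
Let $\theta=\pm c/a$, where $c$ is small enough that $|\theta G_\zeta|\le1/2$; this is possible by Lemma \ref{green}(a). As $G_\zeta$ is discrete harmonic in $\Omega\setminus\{\zeta\}$, the conditional mean of $G_\zeta(Y_i)$ given the first $i-1$ walks is $G_\zeta(z_i)$. Hence
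\[M_\zeta(k)=\prod_{i=1}^k\frac{1+\theta G_\zeta(Y_i)}{1+\theta G_\zeta(z_i)}\]
is a positive martingale of mean $1$. The sites $X_i$ are distinct, so \eqref{distinct} and Lemma \ref{green}(a) show that, on $\mathcal U$,
\[\theta^2\sum_{i=1}^nG_\zeta(Y_i)^2\le\theta^2\sum_{z\in\Omega}G_\zeta(z)^2\le\sum_{z\in\Omega}\frac C{(1+|z-\zeta|)^2}\le C\log m.\]
For $|x|\le1/2$, we have $x-x^2\le\log(1+x)\le x$. Together with Lemma \ref{meanvalue}, this gives
\[\log M_\zeta(n)\ge\theta\sum_{i=1}^n\big(G_\zeta(Y_i)-G_\zeta(z_i)\big)-\theta^2\sum_{i=1}^nG_\zeta(Y_i)^2\ge\theta S_\zeta-C\log m\]
on $\mathcal U$. Thus $\EE[e^{\theta S_\zeta}\one_{\mathcal U}]\le m^C$ for both signs of $\theta$, and Markov's inequality finishes the proof.
\end{proof}

\section{Late and early points are unlikely}
A late point makes $S_\zeta$ very negative. In the absence of late points and thin tentacles, an early point makes it very positive.

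\subsection{First estimate}
\begin{lemma}\label{late}
If $a_0\le\ell\le\sqrt m$, then $\PP(\Late_\ell)\le m^Ce^{-c\ell}$.
\end{lemma}
\begin{proof}
Only the $O(m^2)$ sites $\zeta\notin D_0$ with $\rho_T(\zeta)>\ell$ can be $\ell$-late. Fix one, choose $s$ with $\rho_s(\zeta)=\ell$, and apply Section 4 with $a=\ell$.

If $\zeta$ is $\ell$-late, then $\zeta\notin A(n)$ by monotonicity, so $\mathcal U$ occurs. In this case $\Omega=D_s\cap\Z^2$, and the $X_i$ are distinct sites outside $D_0$. Hence \eqref{distinct} gives $\sum_{i\le n}G_\zeta(Y_i)\le\sum_{z\in D_s\setminus D_0}G_\zeta(z)$. By Lemma \ref{growth},
\[S_\zeta\le-u_s(\zeta)\le-c\ell^2.\]
Lemma \ref{concentration} bounds the probability of this by $m^Ce^{-c\ell}$, and we sum over $\zeta$.
\end{proof}

\subsection{Second estimate}
\begin{lemma}\label{early}
There is a constant $\alpha\in(0,1)$ such that $\PP(\Early_r\cap\Late_{\alpha r}^c)\le m^Ce^{-cr}$ whenever $\log m\le r\le\sqrt m$.
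\end{lemma}
\begin{proof}
On $\Early_r$, let $n$ be the least index with $\rho_{n/m^2}(X_n)\le-r$, and put $s=n/m^2\le T$ and $\zeta=X_n$. Then $\rho_s>-r$ on $A(n-1)$, and $\zeta$ is adjacent to this set, so
\[-r-1<\rho_s(\zeta)\le-r.\]
There are $O(m^4)$ such pairs $(n,\zeta)$. It is therefore enough to fix one and to bound the probability that it arises in this way while $\Late_{\alpha r}$ fails. By Lemma \ref{tentacles}, at the cost of an event of probability $2^{1-r/2}$, we may also assume that $\#(A(n)\cap B(\zeta,r))>br^2$.

Apply Section 4 with $a=3r$. On our event, $\mathcal U$ occurs and $A(n)\subset\Omega$, so $Y_i=X_i$ for all $i\le n$. Also, $u_s(\zeta)=0$. Consequently,
\[S_\zeta=\sum_{z\in A(n)\setminus D_s}G_\zeta(z)-\sum_{z\in D_s\setminus A(n)}G_\zeta(z).\]
The disk $B(\zeta,r)$ misses $D_s$, so the first sum is at least $br^2/3$ by Lemma \ref{green}(c). Since no site is $\alpha r$-late, every site in the second sum has $0\le\rho_s(z)\le\alpha r$, and it lies at distance at least $r$ from $\zeta$. By Lemma \ref{green}(b) and (F3), that sum is at most
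\[\sum_{0\le\rho_s(z)\le\alpha r}\Big(\frac{Cr^2}{|z-\zeta|^2}+\frac{Cr}m\Big)\le C\sum_{j\ge0}\frac{\alpha r\cdot2^jr}{4^j}+C\alpha rm\cdot\frac rm\le C\alpha r^2.\]
Here $C$ does not depend on $\alpha$, and $m$ is large enough that $\alpha r\ge1$. Choosing $\alpha$ with $C\alpha\le b/6$, we get $S_\zeta\ge br^2/6$. By Lemma \ref{concentration}, this has probability at most $m^Ce^{-cr}$.
\end{proof}

\section{Proof of Theorem \ref{main}}
For $r<\log m$, the bounds are trivial once $C\ge c$. So let $\log m\le r\le\sqrt m$. The inclusions of the theorem fail exactly on $\Late_r\cup\Early_r$, and $\Late_r\subset\Late_{\alpha r}$. By Lemmas \ref{late} and \ref{early},
\[\PP(\Late_r\cup\Early_r)\le\PP(\Late_{\alpha r})+\PP(\Early_r\cap\Late_{\alpha r}^c)\le m^Ce^{-cr}.\]

For the Hausdorff distance, suppose that neither $\Late_r$ nor $\Early_r$ occurs, and fix $s$. Each $z\in\partial A(m^2s)$ is occupied and has a vacant neighbor, so $-r<\rho_s(z)\le r+1$. Conversely, let $p\in\partial D_s$ have outer normal $\nu$. By (F2), a site nearest to $p-2r\nu$ has $\rho_s>r$ and is occupied, while a site nearest to $p+2r\nu$ has $\rho_s<-r$ and is vacant. A shortest lattice path between them meets $\partial A(m^2s)$ within distance $4r$ of $p$. Thus $d_H(\partial A(m^2s),\partial D_s)\le4r$ for every $s$. Replacing $r$ by $r/4$ and undoing the dilation gives the second bound.\qed

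\section{Concluding remarks}
The smoothness of the flow entered only through (F1)--(F3) and the uniform Hopf bound \eqref{hopf}. The gap between the sources and $\partial D_0$ was used in \eqref{hopf} and in Lemma \ref{meanvalue}. Flows that form cusps or change topology are not covered, and it would be interesting to know the size of the fluctuations near such singularities.

We have not tried to optimize the tail $e^{-cr}$, and we prove no lower bound. In particular, we do not know whether the maximal fluctuation is truly of order $m^{-1}\log m$.

\begin{thebibliography}{DLYY13}
\bibitem[AG13a]{AG1} A.~Asselah and A.~Gaudilli\`ere. From logarithmic to subdiffusive polynomial fluctuations for internal DLA and related growth models. \emph{Ann. Probab.} 41 (2013), 1115--1159.

\bibitem[AG13b]{AG2} A.~Asselah and A.~Gaudilli\`ere. Sublogarithmic fluctuations for internal DLA. \emph{Ann. Probab.} 41 (2013), 1160--1179.

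\bibitem[Dar23]{Dar} D.~Darrow. A convergence rate for extended-source internal DLA in the plane. \emph{Potential Anal.} (2023), doi:10.1007/s11118-023-10102-8. Numbering refers to arXiv:2009.09159.

\bibitem[DF91]{DF} P.~Diaconis and W.~Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49 (1991), 95--119.

\bibitem[DLYY13]{DLYY} H.~Duminil-Copin, C.~Lucas, A.~Yadin, and A.~Yehudayoff. Containing internal diffusion limited aggregation. \emph{Electron. Commun. Probab.} 18 (2013).

\bibitem[FGL15]{FGL} X.~Fan, I.~Grama, and Q.~Liu. Exponential inequalities for martingales with applications. \emph{Electron. J. Probab.} 20 (2015).

\bibitem[JLS12]{JLS1} D.~Jerison, L.~Levine, and S.~Sheffield. Logarithmic fluctuations for internal DLA. \emph{J. Amer. Math. Soc.} 25 (2012), 271--301.

\bibitem[JLS13]{JLS2} D.~Jerison, L.~Levine, and S.~Sheffield. Internal DLA in higher dimensions. \emph{Electron. J. Probab.} 18 (2013), no.~98.

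\bibitem[Law95]{Law} G.~F. Lawler. Subdiffusive fluctuations for internal diffusion limited aggregation. \emph{Ann. Probab.} 23 (1995), 71--86.

\bibitem[LBG92]{LBG} G.~F. Lawler, M.~Bramson, and D.~Griffeath. Internal diffusion limited aggregation. \emph{Ann. Probab.} 20 (1992), 2117--2140.

\bibitem[LL10]{LL} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem[LP10]{LP} L.~Levine and Y.~Peres. Scaling limits for internal aggregation models with multiple sources. \emph{J. Anal. Math.} 111 (2010), 151--219.

\bibitem[MD86]{MD} P.~Meakin and J.~M. Deutch. The formation of surfaces by diffusion limited annihilation. \emph{J. Chem. Phys.} 85 (1986), 2320--2325.

\bibitem[Sak84]{Sak} M.~Sakai. Solutions to the obstacle problem as Green potentials. \emph{J. Anal. Math.} 44 (1984/85), 97--116.
\end{thebibliography}

\end{document}
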